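\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}

\title{A short proof that intersecting families are typically trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An intersecting family of sets is \emph{trivial} if some element lies in all of its members. Using graph containers and a removal lemma, Balogh--Garcia--Li--Wagner proved that almost all intersecting families of $k$-subsets of $[n]$ are trivial when $n\geq 2k+100\ln k$. We give a short proof, valid for all $n\geq 2k+5\ln k$, which quotes only the Erd\H{o}s--Ko--Rado and Kruskal--Katona theorems. The main step is a local version of the Bollob\'as set-pairs inequality.
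\end{abstract}

{\small\textbf{\textit{Keywords---}} Intersecting family, Asymptotic enumeration, Set-pairs inequality}

\section{Introduction}

Many extremal theorems have a counting counterpart, which says that the subsets of the extremal examples essentially account for the number of all admissible objects. Early instances are the work of Kleitman~\cite{Kleitman} on antichains and that of Erd\H{o}s--Kleitman--Rothschild~\cite{EKlR} on triangle-free graphs.

Here we consider this phenomenon for \emph{intersecting} families, that is, families with no two disjoint members. For $n\geq 2k$, the Erd\H{o}s--Ko--Rado theorem~\cite{EKR} bounds the size of an intersecting family in $\binom{[n]}{k}$ by $\binom{n-1}{k-1}$. This is the size of a \emph{star}, the family of all $k$-sets through a given element. Subfamilies of stars are called \emph{trivial}. We write $I(n,k)$ for the number of intersecting families in $\binom{[n]}{k}$, and $I(n,k,\geq 1)$ for the number of those that are not trivial.

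Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS} proved that almost all intersecting families are trivial when $n\geq 3k+8\ln k$. The next two theorems extended this range.

\begin{thm}[Frankl--Kupavskii~\cite{FK}, Balogh--Das--Liu--Sharifzadeh--Tran~\cite{BDLST}]\label{thm:FK}
There is a constant $c$ such that $I(n,k,\geq 1)=o\big(2^{\binom{n-1}{k-1}}\big)$ whenever $k\to\infty$ and $n\geq 2k+2+c\sqrt{k\ln k}$.
\end{thm}

\begin{thm}[Balogh--Garcia--Li--Wagner~\cite{BGLW}]\label{thm:BGLW}
If $k\to\infty$ and $n\geq 2k+100\ln k$, then $I(n,k,\geq 1)=o\big(2^{\binom{n-1}{k-1}}\big)$, and so almost all intersecting families in $\binom{[n]}{k}$ are trivial.
\end{thm}

The proof of Theorem~\ref{thm:BGLW} relies on Theorem~\ref{thm:FK} for large $n$, and otherwise has two cases. Families far from a star are handled by the Das--Tran removal lemma~\cite{DT} and a bound on the number of maximal intersecting families. The others are split into $2$-linked components, which are counted with a biregular version of Sapozhenko's graph container lemma~\cite{Sap}. Recently, Yang~\cite{Yang} extended the conclusion to $n\geq 2k+3$, and Li~\cite{Li} proved it for $n=2k+2$ and found the typical structure for $n=2k+1$. Both papers again use containers and the removal lemma, and their arguments concern $n<2k+100\ln k$, leaving larger $n$ to Theorem~\ref{thm:BGLW}.

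We give a short proof of Theorem~\ref{thm:BGLW}, in the following slightly stronger form.

\begin{thm}\label{thm:main}
If $k$ is sufficiently large and $n\geq 2k+5\ln k$, then
\[
I(n,k,\geq 1)\leq 2^{\binom{n-1}{k-1}-n}.
\]
In particular, the proportion of intersecting families in $\binom{[n]}{k}$ that are non-trivial is at most $2^{-n}$.
\end{thm}

The proof is a single union bound, which treats all families and all $n$ in this range at once. It needs no container lemma or removal lemma, and it does not use Theorem~\ref{thm:FK}. It does require $n-2k$ to grow logarithmically, so it does not recover the results of Yang and Li.

Our starting point is an idea from~\cite{BDDLS}, also used in~\cite{BDLST, BGLW, FK}: by the Bollob\'as set-pairs inequality~\cite{Bol}, a maximal intersecting family is determined by at most $\binom{2k}{k}$ of its members. This bound is too weak for families close to a star, which is why~\cite{BGLW} and~\cite{FK} count those families separately. Our observation is that the bound scales with the distance from a star. If the family misses an $\varepsilon$-fraction of a star, then it is determined by that star and at most $\varepsilon\binom{2k}{k}$ of its members.

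In Section~\ref{sec:prelim} we state this observation as Lemma~\ref{lem:finger}, along with the two classical theorems we quote. Section~\ref{sec:stab} contains an elementary stability estimate, and Section~\ref{sec:count} deduces Theorem~\ref{thm:main}. Lemma~\ref{lem:finger} is proved in Section~\ref{sec:finger}.

\subsection{Notation}
Throughout, $k\geq 2$ and $n\geq 2k+1$. We set
\[
M:=\binom{n-1}{k-1}\qquad\text{and}\qquad R:=M\Big/\binom{2k}{k}.
\]
The star with center $x\in[n]$ is denoted by $\St_x$, so $|\St_x|=M$. A \emph{most frequent element} of a family is an element of $[n]$ that lies in the largest number of its members. For $\A\subseteq\binom{[n]}{k}$, let
\[
\A^{\perp}:=\left\{B\in\binom{[n]}{k}: B\cap A\neq\emptyset\text{ for every }A\in\A\right\}.
\]
Note that $(\A\cup\B)^\perp=\A^\perp\cap\B^\perp$ and $\emptyset^\perp=\binom{[n]}{k}$. Since $n\geq 2k$, we also have $\St_x^\perp=\St_x$.

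\section{Preliminary}\label{sec:prelim}

\subsection{Relation to maximal families}
An intersecting family $\F\subseteq\binom{[n]}{k}$ is \emph{maximal} if it lies in no larger one, or equivalently if $\F=\F^\perp$. Every non-trivial intersecting family extends to a maximal one, which is again non-trivial. Writing $\mathfrak{M}$ for the collection of non-trivial maximal intersecting families, we therefore have
\begin{equation}\label{eq:union}
I(n,k,\geq 1)\leq\sum_{\F\in\mathfrak{M}}2^{|\F|}.
\end{equation}

\subsection{Tools}
We quote two results. The second is Lov\'asz's form of the Kruskal--Katona theorem; see~\cite{Keevash} for a short proof. For real $z$, we write $\binom{z}{m}=z(z-1)\cdots(z-m+1)/m!$.

\begin{thm}[Erd\H{o}s--Ko--Rado~\cite{EKR}]\label{thm:EKR}
Every intersecting family in $\binom{[n]}{k}$ has at most $M$ members.
\end{thm}

\begin{thm}[Lov\'asz~{\cite[Problem 13.31]{Lov}}]\label{thm:KK}
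Let $1\leq j\leq m$ be integers and let $z\geq m$ be real. Given a family of $\binom{z}{m}$ sets of size $m$, at least $\binom{z}{j}$ sets of size $j$ are contained in some member of the family.
\end{thm}

\subsection{The fingerprint lemma}
The following lemma takes the place of the container method. We call the family $\T$ that it provides a \emph{fingerprint} of $\F$ at $x$.

\begin{lemma}\label{lem:finger}
For every maximal intersecting family $\F\subseteq\binom{[n]}{k}$ and every $x\in[n]$, there is a family $\T\subseteq\F\setminus\St_x$ such that
\begin{itemize}
\item[(i)] $\F=\T^\perp\cap(\St_x\cap\T^\perp)^\perp$;
\item[(ii)] $|\St_x\setminus\F|\geq R\,|\T|$.
\end{itemize}
\end{lemma}

By (i), the pair $(x,\T)$ determines $\F$, and if $\T=\emptyset$ then $\F=\St_x^\perp=\St_x$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We encode each $\F\in\mathfrak{M}$ by a most frequent element $x$ and a fingerprint at $x$. Each member of the fingerprint costs at most $n$ bits to specify, and accounts for $R$ sets of $\St_x$ missing from $\F$. In Section~\ref{sec:stab} we show that each missing set lowers the bound on $|\F|$ by $1/n^2$. So each member of the fingerprint saves $R/n^2$ bits in~\eqref{eq:union}. Since $R$ is roughly $2^{n-2k}$ for $n$ close to $2k$, the saving exceeds the cost once $n-2k\geq 5\ln k$.

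\section{Intersecting families with many missing sets}\label{sec:stab}

The next lemma is a weak stability version of Theorem~\ref{thm:EKR}. Sharper results of this kind are known~\cite{DT, Frankl, KZ}, but we can afford a polynomial loss, which allows a direct proof. The use of shadows of complements goes back to Daykin~\cite{Daykin}, and similar applications of Theorem~\ref{thm:KK} appear in~\cite{BGLW, FK, HK}.

\begin{lemma}\label{lem:stab}
If $x$ is a most frequent element of an intersecting family $\F\subseteq\binom{[n]}{k}$, then
\[
|\F|\leq M-\frac{|\St_x\setminus\F|}{n^2}.
\]
\end{lemma}

\begin{proof}
Let $a:=|\F\setminus\St_x|$ and $g:=|\St_x\setminus\F|$. As $|\F|=M-g+a$, we have to show that $a\leq(1-1/n^2)g$, and we may assume $a\geq 1$. Put
\[
m:=n-k-1\geq k\qquad\text{and}\qquad L:=\binom{n-2}{m}=\binom{n-2}{k-1}.
\]
By averaging, $x$ lies in at least $k|\F|/n$ members of $\F$. Theorem~\ref{thm:EKR} then gives
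\begin{equation}\label{eq:a}
a\leq\frac{n-k}{n}\,|\F|\leq\frac{n-k}{n}\,M=\left(1-\frac1n\right)L.
\end{equation}
Hence $a=\binom{z}{m}$ for some real $z$ with $m\leq z<n-2$.

The complements in $[n]\setminus\{x\}$ of the members of $\F\setminus\St_x$ are $a$ distinct sets of size $m$. If $D$ is a $(k-1)$-subset of one of them, then $D\cup\{x\}$ is disjoint from a member of $\F$, and so belongs to $\St_x\setminus\F$. Thus $g\geq\binom{z}{k-1}$ by Theorem~\ref{thm:KK}.

Let $q_i:=(z-i)/(n-2-i)$. Then $1>q_0>\dots>q_{m-1}>0$, and
\[
a=L\,q_0\cdots q_{m-1},\qquad g\geq L\,q_0\cdots q_{k-2}.
\]
The smallest of the $q_i$ is at most their geometric mean, so by~\eqref{eq:a} and Bernoulli's inequality,
\[
\frac ag\leq q_{k-1}\cdots q_{m-1}\leq q_{m-1}\leq\left(\frac aL\right)^{1/m}\leq\left(1-\frac1n\right)^{1/m}\leq 1-\frac1{nm}\leq 1-\frac1{n^2}.\qedhere
\]
\end{proof}

\section{Counting non-trivial families}\label{sec:count}

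The two lemmas give the following bound, which does not require $k$ to be large.

\begin{thm}\label{thm:count}
If $R\geq 3n^3$, then $I(n,k,\geq 1)\leq 2^{M-n}$.
\end{thm}

We first check that its hypothesis holds throughout the range of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\geq 4$, replacing $n$ by $n+1$ multiplies $R/n^3$ by
\[
\frac{n}{n-k+1}\left(\frac{n}{n+1}\right)^3\geq\frac{n-3}{n-k+1}\geq 1.
\]
So it is enough to verify $R\geq 3n^3$ for $n=2k+r$ with $r=\lceil 5\ln k\rceil$. In that case, for large $k$,
\[
R=\frac12\prod_{i=1}^{r}\frac{2k-1+i}{k+i}\geq\frac12\cdot 1.9^{\,5\ln k}\geq\frac12\,k^{3.2}\geq 3n^3.
\]
Theorem~\ref{thm:count} now gives the first assertion. The second follows because the subfamilies of one star show that $I(n,k)\geq 2^M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For each $\F\in\mathfrak{M}$, choose a most frequent element $x$ and a fingerprint $\T$ at $x$. By Lemma~\ref{lem:finger}(i), the map $\F\mapsto(x,\T)$ is injective and $\T\neq\emptyset$. By Lemmas~\ref{lem:stab} and~\ref{lem:finger}(ii),
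\[
|\F|\leq M-\frac{R\,|\T|}{n^2}\leq M-3n|\T|.
\]
There are at most $n2^{nt}$ pairs $(x,\T)$ with $|\T|=t$. Therefore~\eqref{eq:union} yields
\[
I(n,k,\geq 1)\leq\sum_{t\geq 1}n2^{nt}\cdot 2^{M-3nt}=\frac{n}{4^n-1}\,2^M\leq 2^{M-n}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:finger}}\label{sec:finger}

We take a minimal generating subfamily as in~\cite{BDDLS}, but only for the part of $\F$ outside the star. We then follow Katona's permutation proof~\cite{Katona} of the set-pairs inequality. That proof exhibits disjoint events and bounds their total probability by $1$. Here each of the events forces a uniformly random member of $\St_x$ to lie outside $\F$, which gives the better bound $|\St_x\setminus\F|/M$.

\begin{proof}[Proof of Lemma~\ref{lem:finger}]
Write $\A:=\F\setminus\St_x$ and $\B:=\F\cap\St_x$. Let $\T\subseteq\A$ be inclusion-minimal subject to $\T^\perp=\A^\perp$.

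(i) Since $\F$ is maximal,
\[
\F=\F^\perp=\A^\perp\cap\B^\perp=\T^\perp\cap\B^\perp.
\]
All members of $\B$ contain $x$, so $\St_x\subseteq\B^\perp$. Intersecting the displayed identity with $\St_x$ thus gives $\B=\St_x\cap\T^\perp$, and substituting this back proves (i).

(ii) By the minimality of $\T$, for each $A\in\T$ there is a $k$-set $B_A$ that is disjoint from $A$ and meets every other member of $\T$. Take a uniformly random linear order of $[n]$, and let $E_A$ be the event that every element of $B_A$ precedes every element of $A$. Then
\[
\mathbb{P}(E_A)=\binom{2k}{k}^{-1}.
\]
These events are pairwise disjoint. Indeed, for distinct $A,A'\in\T$, pick $u\in B_A\cap A'$ and $v\in B_{A'}\cap A$. On $E_A$ the element $u$ precedes $v$, whereas on $E_{A'}$ the element $v$ precedes $u$.

Let $S$ consist of $x$ and the first $k-1$ elements of $[n]\setminus\{x\}$ in the random order. Then $S$ is uniformly distributed on $\St_x$. If $E_A$ occurs, then at least $k-1$ elements of $[n]\setminus\{x\}$, namely those of $B_A\setminus\{x\}$, precede all of $A$. Since also $x\notin A$, the set $S$ is disjoint from $A\in\F$, and hence $S\notin\F$. Consequently,
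\[
|\T|\binom{2k}{k}^{-1}=\mathbb{P}\Big(\bigcup_{A\in\T}E_A\Big)\leq\mathbb{P}(S\notin\F)=\frac{|\St_x\setminus\F|}{M},
\]
which is (ii).
\end{proof}

\end{document}
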